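\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\OPTpub}{\OPT_{\mathtt{pub}}}
\newcommand{\OPTpri}{\OPT_{\mathtt{pri}}}
\DeclareMathOperator{\supp}{supp}

\title{Bayesian Exploration with Heterogeneous Agents via Restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recommendation system learns only from the actions that its users are willing to take. Immorlica, Mao, Slivkins and Wu (2019) studied this problem for users with different preferences. Their main theorem concerns private user types: for every $\delta>0$, some policy is incentive-compatible up to an error $\delta$ and has regret $O(\log T)$ against the best ``explorable'' menu of recommendations. We give a short, elementary proof, which also removes the error $\delta$. Our policy repeats one fixed incentive-compatible routine $O(\log T)$ times, each time from scratch, and then exploits. The only probabilistic estimate is the textbook error bound for maximum likelihood. Restarts also recover the constant-regret theorems for public and reported types.
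\end{abstract}

\section{Introduction}

A platform that recommends restaurants or films depends on its users to try them. Every trial improves later recommendations, but the user who makes it cares about her own experience, and she will decline an option that looks inferior. The platform does have one advantage: it has seen the earlier feedback and she has not. Kremer, Mansour and Perry \cite{KMP} showed that this advantage can be enough to induce exploration. In the resulting model, called \emph{Bayesian Exploration} \cite{MSSW}, a principal advises a sequence of $T$ agents. The advice must be \emph{Bayesian incentive-compatible} (BIC): following it is a best response for each agent.

\xhdr{Our scope.}
We revisit the model of Immorlica, Mao, Slivkins and Wu \cite{IMSW}, where rewards depend on an unknown state and on the agent's \emph{type}. Their main contribution is for \emph{private} types, which the principal never sees. She then recommends a \emph{menu}, listing one action for each type. They obtain regret $O(\log T)$ with a policy that is $\delta$-BIC, meaning that no deviation gains more than a prescribed $\delta>0$. We give a simpler proof of this theorem, for the same instances and the same benchmark, with a policy that is exactly BIC. The entire proof is in Section~\ref{sec:private}. Section~\ref{sec:public} treats their other two models, public and reported types.

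\xhdr{Explorability.}
In a given state, some menus may be out of reach of every BIC policy. The benchmark is therefore the best \emph{explorable} menu: one that some BIC policy recommends in this state, at some time, with positive probability. The difficulty is that the explorable menus depend on the state, and the principal can learn about the state only by recommending explorable menus.

\xhdr{Our techniques.}
The policy in \cite{IMSW} works in phases. Each phase estimates the outcome distributions of the menus tried so far, and passes the estimates to linear programs that select the next menus. One must then show that the estimates allow as much exploration as the history of any competing policy. This takes an induction on conditional mutual information, Fano's inequality, and an approximate monotonicity lemma based on Pinsker's inequality. The last of these steps introduces $\delta$.

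We avoid the comparison by running the competing policies themselves. The state never changes and the types are independent, so a BIC policy remains BIC if it is started later, at a fixed time, with empty memory. Finitely many policies witness all explorable menus, and running them back to back gives one finite \emph{episode}. Repeating the episode produces independent samples from one of finitely many distributions, and $O(\log T)$ samples identify this distribution. It may not determine the state, but it does determine the explorable menus and their expected rewards. This is all that exploitation needs. No incentive constraint involves an estimate, so $\delta$ does not arise.

\xhdr{Discussion.}
The theorem in \cite{IMSW} asserts that a policy exists. For public types, its authors remark that existence is easy and that the challenge lies in an explicit procedure. Our proof obtains its episode from the definition of explorability. For readers who want a procedure, Appendix~\ref{app:compute} computes such an episode from the instance, independently of $T$. The proofs of our theorems do not use the appendix. As in \cite{IMSW}, the constant in the regret bound depends on the instance. We claim no polynomial bound on it, or on the time needed to compute the episode.

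\xhdr{Related work.}
Besides \cite{IMSW}, the closest work is by Mansour, Slivkins, Syrgkanis and Wu \cite{MSSW}. They introduced explorability, and they build policies by composing BIC subroutines and then exploiting; we use the same outline. For stochastic utilities they obtain logarithmic regret against a modified benchmark. Ignoring part of the history is a familiar device in this area; see \cite[Chapter 11]{Slivkins}. Sellke and Slivkins \cite{SS} stress that the time of a switch between algorithms should be fixed in advance, as ours is. Our error estimate is the classical Bhattacharyya bound \cite{Kailath}.

Private types have also been studied with monetary transfers \cite{CFK}, and for posterior sampling given warm-up data \cite{KSG}. Recent papers relax the assumptions on what agents know, allowing outside information \cite{CCS} or dispensing with a known prior \cite{RBR}. These are different models from the one considered here.

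\section{Model and Preliminaries}
\label{sec:model}

We use the model of \cite{IMSW}. There are finite sets $\A$ of actions, $\Theta$ of types and $\Omega$ of states, and a reward function $u:\Theta\times\A\times\Omega\to[0,1]$. The state $\omega_0$ is drawn once from a prior. The types $\theta_1,\theta_2,\ldots$ are i.i.d.\ and independent of $\omega_0$. We write $\Pr[\omega]$ and $\Pr[\theta]$ for the two distributions, and discard states and types of probability zero. These objects form the \emph{instance}, which is common knowledge. A subscript, as in $\Pr_\omega$ and $\E_\omega$, denotes conditioning on $\omega_0=\omega$. Logarithms are in base $2$.

A \emph{menu} is a map $m:\Theta\to\A$. Its \emph{value} in state $\omega$ is
\[ v(m,\omega)=\textstyle\sum_{\theta}\Pr[\theta]\cdot u(\theta,m(\theta),\omega). \]
In each round $t\le T$, the principal's \emph{policy} selects a menu $m_t$ as a function of the past feedback and an independent random seed. Agent $t$ knows the policy, and sees $t$, $\theta_t$ and $m_t$. Following the menu, she takes action $a_t=m_t(\theta_t)$ and earns $r_t=u(\theta_t,a_t,\omega_0)$.

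With \emph{private types}, the feedback is $y_t=r_t$ or $y_t=(a_t,r_t)$. Both conventions occur in \cite{IMSW}, and our arguments apply to either. With \emph{reported types}, the feedback is $y_t=(\theta_t,r_t)$. With \emph{public types}, the principal sees $\theta_t$ first and recommends a single action. Equivalently, she selects a menu as for reported types, but shows the agent only the entry $m_t(\theta_t)$.

\xhdr{Bayesian incentive compatibility.}
All probabilities refer to the process in which agents follow the recommendations.

\begin{definition}
A random menu $M$ is \emph{obedient} if, for all $\theta\in\Theta$, $a\in\A$ and menus $m$ with $\Pr[M=m]>0$,
\begin{equation}\label{eq:BIC}
\E\big[\,u(\theta,m(\theta),\omega_0)-u(\theta,a,\omega_0)\;\big|\;M=m\,\big]\ge0 .
\end{equation}
A policy for private or reported types is \emph{BIC} if each $m_t$ is obedient. For public types, the conditioning in \eqref{eq:BIC} is on $M(\theta)=m(\theta)$ instead.
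\end{definition}

Obedience depends only on the joint distribution of $(\omega_0,M)$. The weaker $\delta$-BIC property has $-\delta$ on the right side of \eqref{eq:BIC}.

\xhdr{Explorability and benchmarks.}
Let $\M_\omega$ be the set of menus $m$ such that $\Pr_\omega[m_t=m]>0$ for some BIC policy for private types, with any horizon, and some round $t$. Similarly, let $\A_{\omega,\theta}$ be the set of actions that some BIC policy for public types recommends to type $\theta$ with positive probability in state $\omega$. These are the \emph{eventually-explorable} menus and actions of \cite{IMSW}, and the benchmarks are
\[
\OPTpri=\sum_{\omega}\Pr[\omega]\max_{m\in\M_\omega}v(m,\omega),
\qquad
\OPTpub=\sum_{\omega,\theta}\Pr[\omega]\Pr[\theta]\max_{a\in\A_{\omega,\theta}}u(\theta,a,\omega).
\]

\xhdr{Greedy menus.}
Let $S$ be a random variable with finitely many values. A \emph{greedy menu} $g(S)$ assigns to each type $\theta$ an action $a$ that maximizes $\E[u(\theta,a,\omega_0)\mid S]$.

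\begin{claim}\label{cl:greedy}
The menu $g(S)$ is obedient, and $\E[v(g(S),\omega_0)]\ge\E[v(M,\omega_0)]$ for every menu $M$ that is a function of $S$.
\end{claim}

\begin{proof}
Given $S$, type $\theta$ weakly prefers $g(S)(\theta)$ to any fixed action $a$, and also to $M(\theta)$. Average the first comparison over the event $g(S)=m$, and the second over all $S$ and $\theta$.
\end{proof}

\section{Private Types}
\label{sec:private}

In this section $\OPT=\OPTpri$. A BIC policy is $\delta$-BIC for every $\delta>0$, so the following implies the main theorem of \cite[Section 5]{IMSW}.\footnote{The condition $T\ge2$ is implicit there, since $\log 1=0$.}

\begin{theorem}\label{thm:private}
For every instance with private types there is a constant $C$ such that, for every $T\ge2$, some BIC policy has expected total reward at least $(T-C\log T)\cdot\OPT$.
\end{theorem}

\subsection{A single episode of Bayesian Exploration}

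An \emph{episode} is a BIC policy with a fixed, finite number of rounds. It is \emph{complete} if, in each state $\omega$, it recommends each menu in $\M_\omega$ with positive probability. To \emph{concatenate} episodes, we run them one after another, giving each a fresh seed and only the feedback from its own rounds.

\begin{lemma}\label{lem:restart}
A concatenation of finitely many episodes is an episode. A complete episode exists.
\end{lemma}

\begin{proof}
Each component starts at a fixed time, and faces the state $\omega_0$ and fresh i.i.d.\ types. In each of its rounds, the state and the menu therefore have the same joint distribution as when the component runs alone. So the menu is obedient.

For each of the finitely many pairs $(\omega,m)$ with $m\in\M_\omega$, the definition of $\M_\omega$ gives a BIC policy and a round $t$ with $\Pr_\omega[m_t=m]>0$. Stop this policy after round $t$, and concatenate the resulting episodes.
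\end{proof}

The \emph{transcript} of an episode with $N$ rounds is $(m_1,y_1,\ldots,m_N,y_N)$. It takes finitely many values. Let $P_\omega$ be its distribution in state $\omega$. The key observation is that a complete episode separates any two states that we need to separate.

\begin{lemma}\label{lem:same}
If the episode is complete and $P_\omega=P_{\omega'}$, then $\M_\omega=\M_{\omega'}$, and $v(m,\omega)=v(m,\omega')$ for every menu $m$ in this set.
\end{lemma}

\begin{proof}
The episode is both BIC and complete, so $\M_\omega$ is exactly the set of menus $m$ such that $\Pr_\omega[m_s=m]>0$ for some $s\le N$. For such $m$ and $s$ we have $v(m,\omega)=\E_\omega[r_s\mid m_s=m]$, because $\theta_s$ is independent of $(\omega_0,m_s)$. Thus both the set and the values can be read off from $P_\omega$.
\end{proof}

Now concatenate $K$ copies of an episode, and let $S=(X_1,\ldots,X_K)$ be their transcripts. In state $\omega$, these are independent samples from $P_\omega$. Let $\hat\omega$ be a state that maximizes the likelihood $L_\omega(S)=\prod_k P_\omega(X_k)$, with ties broken in a fixed order.

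\begin{lemma}\label{lem:mle}
For every episode there is $\rho\in(0,1)$ such that $\Pr_\omega[P_{\hat\omega}\ne P_\omega]\le|\Omega|\,\rho^K$ for all $\omega$ and $K$.
\end{lemma}

\begin{proof}
Distinct distributions $P,Q$ satisfy
$\sum_x\sqrt{P(x)Q(x)}=1-\frac12\sum_x\big(\sqrt{P(x)}-\sqrt{Q(x)}\big)^2<1$.
Let $\rho\in(0,1)$ be an upper bound on this quantity over the finitely many pairs $P_\omega\ne P_{\omega'}$. For such a pair, $\hat\omega=\omega'$ requires $L_\omega(S)\le L_{\omega'}(S)$. Summing over the values $s$ of $S$,
\[
\Pr\nolimits_\omega[\hat\omega=\omega']
\le\sum_{s}\sqrt{L_\omega(s)L_{\omega'}(s)}
=\Big(\sum_x\sqrt{P_\omega(x)P_{\omega'}(x)}\Big)^K\le\rho^K .
\]
A union bound over $\omega'$ finishes the proof.
\end{proof}

\subsection{Main Recommendation Policy}

Fix a complete episode $\sigma$. Let $N$ be its length and $\rho$ its constant from Lemma~\ref{lem:mle}. None of these depends on $T$.

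\begin{algorithm}[H]
\caption{Policy for private types (stopped after round $T$)}
\label{alg:private}
\begin{algorithmic}[1]
\STATE Run $\sigma$ from scratch $K=\lceil\log T/\log(1/\rho)\rceil$ times. Let $S$ be the list of transcripts.
\STATE In every remaining round, recommend the greedy menu $g(S)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
Algorithm~\ref{alg:private} is BIC by Lemma~\ref{lem:restart} and Claim~\ref{cl:greedy}.

Let $m^*_\omega$ maximize $v(\cdot,\omega)$ over $\M_\omega$, so that $\OPT=\E[v(m^*_{\omega_0},\omega_0)]$. By Lemma~\ref{lem:mle}, we have $P_{\hat\omega}=P_{\omega_0}$ except with probability at most $|\Omega|/T$. When this equality holds, Lemma~\ref{lem:same} says that $m^*_{\hat\omega}$ and $m^*_{\omega_0}$ maximize the same function over the same set, so they have the same value in state $\omega_0$. Since $m^*_{\hat\omega}$ is a function of $S$, Claim~\ref{cl:greedy} gives, in each round $t>NK$,
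\[
\E[r_t]=\E[v(g(S),\omega_0)]\;\ge\;\E[v(m^*_{\hat\omega},\omega_0)]\;\ge\;\OPT-|\Omega|/T .
\]
Rewards are nonnegative, so the expected total is at least $(T-NK)\cdot\OPT-|\Omega|$, also when $NK\ge T$. The theorem is trivial if $\OPT=0$. Otherwise, as $\log T\ge1$, we can take
$C=N+N/\log(1/\rho)+|\Omega|/\OPT$.
\end{proof}

\section{Extension to Public and Reported Types}
\label{sec:public}

When types are observed, one trial reveals the reward of a type-action pair. A constant number of restarts then suffices, provided that we correlate them. This yields both theorems of \cite[Section 4]{IMSW}.

\begin{theorem}\label{thm:public}
For every instance with public or reported types there are a constant $C$ and a BIC policy whose expected total reward is at least $(T-C)\cdot\OPTpub$ for every $T$. By a random time of expectation $C$, the policy has explored every pair $(\theta,a)$ with $a\in\A_{\omega_0,\theta}$.
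\end{theorem}

We borrow two ideas. The first, from the MaxExplore subroutine of \cite{MSSW,IMSW}, is to cover all outcomes of a random choice while preserving its marginal distribution; we implement it by systematic sampling \cite{Madow}. The second, from \cite{IMSW}, is to extend an action meant for one type to a menu that reveals nothing more.

\begin{proof}
It suffices to treat reported types: showing only one entry of an obedient menu preserves the incentives, by averaging \eqref{eq:BIC}. As in Lemma~\ref{lem:restart}, concatenation gives a BIC policy $\sigma$ for \emph{public} types, with $N$ rounds, that in each state $\omega$ recommends each $a\in\A_{\omega,\theta}$ to each type $\theta$ with positive probability.

\emph{Scripts.} A script $\xi$ consists of a seed for $\sigma$ and a sequence of $N$ types. Together with a state $\omega$, it determines the menus $m_s(\xi,\omega)$ of $\sigma$. Group the scripts by the function $(s,\omega)\mapsto m_s(\xi,\omega)$, and move the probability of each group to one representative. This leaves finitely many scripts of positive probability, each at least $1/K$ for some integer $K$. Partition $[0,1)$ into half-open intervals whose lengths are these probabilities. Draw $U$ uniformly from $[0,1)$, and for $k=1,\ldots,K$ let $\xi_k$ be the script whose interval contains $(U+k/K)\bmod 1$. Each $\xi_k$ has the correct distribution, and every remaining script occurs among $\xi_1,\ldots,\xi_K$.

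\emph{Policy.} Perform one task for each triple $(k,s,\theta)\in[K]\times[N]\times\Theta$, in lexicographic order. Let $A=m_s(\xi_k,\omega_0)(\theta)$. Since $\sigma$ is BIC for public types, $A$ is a best action for type $\theta$ given $A$. So there is a greedy menu $g(A)$ with $g(A)(\theta)=A$. The task is to recommend this menu until an agent of type $\theta$ has followed it, and to record her reward. The principal can compute $A$, because earlier tasks recorded the rewards of all types, including the scripted ones, for the previous rounds of script $\xi_k$. After the last task, recommend $g(Z)$ forever, where $Z$ lists the scripts and the recorded rewards.

\emph{Incentives.} Each of the menus $g(A)$ and $g(Z)$ is obedient and is a function of $(U,\omega_0)$. Which of them is used in round $t$ depends only on the actual types $\theta_1,\ldots,\theta_{t-1}$, and these are independent of $(U,\omega_0)$. Hence $m_t$ is obedient.

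\emph{Rewards.} The total duration $\tau$ of the tasks has expectation $C=KN\sum_\theta1/\Pr[\theta]$. Every script is used, so the tasks explore all pairs $(\theta,a)$ with $a\in\A_{\omega_0,\theta}$. By Claim~\ref{cl:greedy}, $g(Z)$ does at least as well as the menu of best recorded actions, so its expected value is at least $\OPTpub$. The event $\tau<t$ is independent of $(U,\omega_0,\theta_t)$. Therefore
\[ \textstyle \sum_{t\le T}\E[r_t]\;\ge\;\OPTpub\cdot\sum_{t\le T}\Pr[\tau<t]\;\ge\;(T-C)\cdot\OPTpub. \qedhere\]
\end{proof}

\appendix
\section{Computing a Complete Episode}
\label{app:compute}

Given a complete episode, Algorithm~\ref{alg:private} only has to replay it and compute a posterior on $\Omega$. Here we find such an episode by a finite procedure, assuming exact arithmetic (for example, a rational instance). We start from the episode with no rounds and enlarge it for as long as possible.

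Fix an episode $\sigma$ for private types, with transcript distributions $P_\omega$. Let $E_\omega$ be the set of menus that it recommends with positive probability in state $\omega$.

\begin{definition}
An \emph{improvement} for $\sigma$ is a menu $m$ and a function $f:\Omega\to[0,\infty)$ such that:
\begin{itemize}
\item[(a)] $f(\omega)=f(\omega')$ whenever $P_\omega=P_{\omega'}$;
\item[(b)] $f(\omega')>0$ whenever $f(\omega)>0$ and $\supp P_\omega\subseteq\supp P_{\omega'}$;
\item[(c)] $\sum_\omega\Pr[\omega]\,f(\omega)\,\big(u(\theta,m(\theta),\omega)-u(\theta,a,\omega)\big)\ge0$ for all $\theta$ and $a$;
\item[(d)] some state $\omega$ has $f(\omega)>0$ and $m\notin E_\omega$.
\end{itemize}
\end{definition}

To search for an improvement, enumerate $m$ and the set $W=\{\omega:f(\omega)>0\}$. Conditions (b) and (d) can then be checked directly. After scaling so that $f\ge1$ on $W$, what remains is a linear feasibility problem.

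\begin{lemma}\label{lem:exists}
If $\sigma$ is not complete, it has an improvement.
\end{lemma}

\begin{proof}
Some BIC policy $\pi$ recommends, in some state $\omega$, a menu outside $E_\omega$ with positive probability. Let $t$ be the first round in which this happens for any state, let $m$ be such a menu, and put $f(\omega)=\Pr_\omega[m_t=m]$ under $\pi$. Then (d) holds, and (c) is the BIC condition.

Let $D_\omega(\cdot\mid m')$ be the distribution of the feedback from a menu $m'$ in state $\omega$. Summing over histories $h=(m_s,y_s)_{s<t}$,
\[ f(\omega)=\textstyle\sum_h c(h)\prod_{s<t}D_\omega(y_s\mid m_s). \]
Here $c(h)$ is the probability, over the seed alone, that $\pi$ outputs $m_1,\ldots,m_{t-1},m$ when fed $y_1,\ldots,y_{t-1}$. Consider a term that is positive at $\omega$. By the choice of $t$, each of its menus $m_s$ lies in $E_\omega$. So each pair $(m_s,y_s)$ occurs in some transcript in $\supp P_\omega$.

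If $\supp P_\omega\subseteq\supp P_{\omega'}$, these pairs are also possible in state $\omega'$, and the term is positive at $\omega'$. This proves (b). If $P_\omega=P_{\omega'}$, the term has the same value at $\omega'$, because $P_\omega$ determines $D_\omega(\cdot\mid m')$ for each $m'\in E_\omega$. So $f(\omega)\le f(\omega')$, and (a) follows by symmetry.
\end{proof}

The next proof builds a coin whose bias is exactly proportional to $f(\omega_0)$. This is a finite version of a Bernoulli factory \cite{KO}, a tool used in \cite{DHKN} to obtain exact incentive compatibility in mechanism design.

\begin{lemma}\label{lem:improve}
Given an improvement for $\sigma$, one can compute an episode for which $\sum_\omega|E_\omega|$ is strictly larger.
\end{lemma}

\begin{proof}
Let $Q_1,\ldots,Q_n$ be the distinct distributions among $P_\omega$, $\omega\in W$. By (a), $f$ takes a single value $f_i>0$ on the states with distribution $Q_i$. Run $\sigma$ from scratch $K$ times. Let $G$ be the event that all states outside $W$ have likelihood zero. In a state outside $W$, this event has probability zero. In a state $\omega\in W$, its probability tends to $1$ as $K\to\infty$: by (b), for each $\omega'\notin W$ some transcript is possible under $\omega$ but not under $\omega'$.

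Let $G_j$ be the event that $G$ holds and $P_{\hat\omega}=Q_j$. Let $B_{ij}$ be its probability when the transcripts are drawn from $Q_i$. By Lemma~\ref{lem:mle}, the matrix $B$ tends to the identity. Trying $K=1,2,\ldots$, we therefore reach a $K$ for which $B$ is invertible and $z=B^{-1}(f_1,\ldots,f_n)^\top$ has positive entries.

Toss a coin that lands heads with probability $z_j/\|z\|_\infty$ on $G_j$, and lands tails if no $G_j$ holds. In every state $\omega$, the probability of heads is $f(\omega)/\|z\|_\infty$. By (c), the menu $m$ is greedy given heads. Append one round that recommends a greedy menu given the coin alone, choosing $m$ on heads. By Lemma~\ref{lem:restart} and Claim~\ref{cl:greedy}, the result is an episode. It contains a copy of $\sigma$, so no set $E_\omega$ shrinks, and by (d) one of them gains $m$.
\end{proof}

The sum $\sum_\omega|E_\omega|$ is at most $|\Omega|\cdot|\A|^{|\Theta|}$. After at most that many applications of Lemma~\ref{lem:improve}, no improvement remains, and the episode is complete by Lemma~\ref{lem:exists}.

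\end{document}
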